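\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\hg}{\hat{\gamma}}
\newcommand{\law}{\stackrel{d}{=}}

\title{Probability Distribution of the Reflection Time Difference in Chaotic Resonance Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prompted by the proposal to probe $S$-matrix zeroes with the Reflection Time Difference, I derive the probability distribution of that quantity in the Heidelberg model. For broken time-reversal invariance its characteristic function is an explicit {\it Pfaffian}, for any numbers of channels and any couplings. For both preserved and broken invariance I also find the two-channel distribution at arbitrary couplings, and the non-Gaussian many-channel limit at perfect coupling.
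\end{abstract}

\section{Introduction}

Waves scattered by a chaotic cavity show universal fluctuations which are well described by random matrix theory, see \cite{FS26} for a recent review. In the Heidelberg approach \cite{VWZ} the $M\times M$ scattering matrix at the energy $\lambda$ is
\begin{equation}\label{SK}
S(\lambda)=\frac{1-iK}{1+iK},\qquad K=W^{\dagger}\frac{1}{\lambda-H_N}W .
\end{equation}
The $N\times N$ Hamiltonian $H_N$ is drawn from the Gaussian Orthogonal Ensemble ($\beta=1$) if time-reversal invariance is preserved, and from the Gaussian Unitary Ensemble ($\beta=2$) if it is broken. The channel vectors are fixed and orthogonal, $W^\dagger W=\gamma=\diag(\gamma_1,\dots,\gamma_M)>0$. We let the limiting spectrum of $H_N$ be $[-2,2]$ and work at $\lambda=0$. The mean level spacing is then $\Delta=\pi/N$, and $\gamma_a=1$ means perfect coupling.

Coherent perfect absorption \cite{CPA} drew attention to the complex zeroes of diagonal blocks of $S$, see \cite{FST}. Divide the channels between two leads, $M=M_1+M_2$, with reflection blocks $R_1,R_2$. Put $\epsilon_a=1$ in the first lead, $\epsilon_a=-1$ in the second, and $J=\diag(\epsilon_a)$. The zeroes ${\cal Z}_n$ of $\det R_1$ are the eigenvalues of $H_N+iWJW^\dagger$. Fyodorov \cite{F19} introduced the {\it Reflection Time Difference} (RTD)
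\begin{equation}\label{RTD}
\delta{\cal T}(\lambda)=-\frac{i}{2}\frac{\partial}{\partial\lambda}\ln\frac{\det R_1}{\det R_2}
=\sum_{n=1}^N\frac{\Im{\cal Z}_n}{|\lambda-{\cal Z}_n|^2},
\end{equation}
explained how to measure it, and posed the problem of finding its distribution and correlation functions. For $\beta=2$ Osman and Fyodorov \cite{OF} computed the two-point correlation function. They found that the variance is infinite, and conjectured an inverse cubic tail of the density in all symmetry classes. Such tails were later observed in absorbing microwave systems \cite{SEA}. To my knowledge the distribution itself has not been published, even for two perfectly coupled channels.

More is known for $M_2=0$, when (\ref{RTD}) is $M/2$ times the Wigner time delay. Brouwer, Frahm and Beenakker \cite{BFB} found the law of the time-delay matrix at perfect coupling. Equivalent non-ideal channels were reduced to that case in \cite{SFS,GST}. Schur-function moments were studied in \cite{Novaes} at perfect coupling and recently in \cite{Araujo} for a uniform barrier. I borrow both the reduction and the use of Schur functions from these works. The new difficulty is that the RTD involves unequal couplings which enter with {\it both signs}.

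To state the main result, let $t$ be the limit in law of $\Delta\,\delta{\cal T}(0)/\pi$ as $N\to\infty$ at fixed $M$. Introduce the signed coupling constants
\begin{equation}\label{g}
g_a=\frac{\epsilon_a}{2}\left(\gamma_a+\gamma_a^{-1}\right),\qquad c_a(\theta)=g_a+\sqrt{g_a^2-1}\,\cos\theta ,
\end{equation}
and for $k>0$ define
\begin{align}
\psi_a(k)&=\frac1\pi\int_0^\pi K_{2M}\left(2\sqrt{\frac{-ik}{c_a(\theta)}}\right)\frac{d\theta}{c_a(\theta)},\label{psi}\\
{\cal A}_{ab}(k)&=\frac1k\int_k^\infty\left[\psi_a(\kappa)\psi_b'(\kappa)-\psi_a'(\kappa)\psi_b(\kappa)\right]\kappa\,d\kappa .\label{A}
\end{align}
Here $K_{2M}$ is the Macdonald function and the square root is the principal one. For odd $M$, border the matrix ${\cal A}$ by ${\cal A}_{a,M+1}=-{\cal A}_{M+1,a}=\psi_a(k)$ and ${\cal A}_{M+1,M+1}=0$. {\it Then for $\beta=2$, any $M_1,M_2$ and any couplings,}
\begin{equation}\label{main}
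\boxed{\;\av{e^{ikt}}=(-2ik)^{M(M+1)/2}\left[\prod_{j=0}^{M-1}\frac{j!}{(M+j)!}\right]\frac{\Pf{\cal A}(k)}{\prod_{a<b}(g_b-g_a)}\;}
\end{equation}
with a limit understood when some of the $g_a$ coincide. The right-hand side decays exponentially in $\sqrt k$, so $t$ has the smooth density $P(t)=\pi^{-1}\Re\int_0^\infty e^{-ikt}\av{e^{ikt}}dk$. The case $M_2=0$ is included, and gives the distribution of the Wigner time delay for non-equivalent channels.

Below we first reduce the problem to $M\times M$ matrices and solve the two-channel case for both values of $\beta$, see (\ref{two}) and (\ref{product}). We then prove (\ref{main}), and finish with the many-channel limit (\ref{limit}). Throughout, $\law$ denotes equality in law, $\xi$ is a standard real Gaussian variable, and $G_s$ is a variable with density $x^{s-1}e^{-x}/\Gamma(s)$. We write ${\cal W}_n(\nu)$ for the Wishart law of $YY^\dagger$, where $Y$ is $n\times\nu$ with independent centred Gaussian entries, real for $\beta=1$ and complex for $\beta=2$, and $\av{|Y_{ij}|^2}=1$.

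\medskip

The only input we need from scattering theory is the following result of \cite{BFB}, see also \cite{GST}. Let $K_0=\gamma^{-1/2}K\gamma^{-1/2}$ and $S_0=(1-iK_0)/(1+iK_0)$ describe the same cavity at perfect coupling. Put $Q=-iS_0^{-1/2}S_0'S_0^{-1/2}$, where the prime denotes $\partial_\lambda$. In the limit $N\to\infty$ the matrices $S_0$ and $Q$ are independent, $S_0$ belongs to Dyson's circular ensemble of index $\beta$, and
\begin{equation}\label{BFB}
\Omega:=\frac{2\pi}{\Delta}Q^{-1}\sim{\cal W}_M(\nu),\qquad \nu=2M-1+\frac2\beta .
\end{equation}
In other words, $\Omega$ has density proportional to $\det\Omega^{\beta M/2}e^{-\beta\tr\Omega/2}$.

Since $\prod_n(\lambda-{\cal Z}_n)=\det(\lambda-H_N)\det(1-iJK)$, the definition (\ref{RTD}) gives
\begin{equation}\label{TK}
\delta{\cal T}=\Im\,\partial_\lambda\ln\det(J-iK)=-\Re\tr\left[(J-iK)^{-1}K'\right]=-\tr\left[(J+KJK)^{-1}K'\right].
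\end{equation}
The last step uses the fact that the Hermitian part of $(J-iK)^{-1}$ is $(J-iK)^{-1}J(J+iK)^{-1}=(J+KJK)^{-1}$. Now put $\hg=J\gamma$, $C=(1+K_0^2)^{-1/2}$ and $D=K_0C$. Then $S_0^{1/2}=C-iD$ and $Q=-2CK_0'C$, so that (\ref{TK}) becomes
\[
\frac{\Delta}{\pi}\delta{\cal T}=\tr\left(B_0^{-1}\Omega^{-1}\right),\qquad
B_0=C\hg^{-1}C+D\hg D=(C-i\hg D)^\dagger\hg^{-1}(C-i\hg D).
\]
We have $2(C-i\hg D)S_0^{1/2}=L$, where $L=(1+\hg)S_0+1-\hg$. Hence $B_0$ has the same eigenvalues as
\begin{equation}\label{B}
B=\frac14L^\dagger\hg^{-1}L=\frac12\left(g+S_0^\dagger gS_0+hS_0+S_0^\dagger h\right),
\end{equation}
with $g=\diag(g_a)=(\hg^{-1}+\hg)/2$ and $h=(\hg^{-1}-\hg)/2$. The analytic function $\det L$ is nonzero at $S_0=1$, and therefore almost surely. Thus we may pass to the limit $N\to\infty$, and the limiting law is continuous in the couplings. For $\beta=1$ the matrix $B_0$ is real, so for either $\beta$ its eigenvectors can be absorbed in the invariant matrix $\Omega$. Denoting by $\hat B$ the diagonal matrix of eigenvalues of $B$, we arrive at
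\begin{equation}\label{red}
t\law\tr\,(\hat B\Omega)^{-1},
\end{equation}
with $\hat B$ and $\Omega$ independent. This holds for $\beta=1,2$ and all couplings.

\medskip

Consider first the two-channel system $M_1=M_2=1$ which served as the main example in \cite{F19}. In the circular ensemble $\det S_0=e^{2i\phi}$, and the diagonal entries of $S_0$ are $e^{i\phi}(n_1\pm in_2)$. Here $\phi$ is uniform, and $n_1,n_2$ are two coordinates of an independent uniform point on the unit sphere in $\mathbb{R}^{\beta+2}$. Their joint density is $\frac{\beta}{2\pi}(1-|n|^2)^{\beta/2-1}$, where $|n|^2=n_1^2+n_2^2<1$. Write $\gamma_1=e^{q-p}$, $\gamma_2=e^{-q-p}$ and define
\begin{gather*}
X=n_1\cosh p+\sinh p\cos\phi,\qquad Y=n_2\cosh q+\sinh q\sin\phi,\\
\rho=\sqrt{X^2+Y^2},\qquad \eta=X\sinh q\cos\phi+Y\sinh p\sin\phi .
\end{gather*}
Expanding the determinant gives $\det L=4\sqrt{\gamma_1\gamma_2}\,e^{i\phi}(X+iY)$, so $\det B=-\rho^2$. Also $(g_1,h_1)=(\cosh(p-q),\sinh(p-q))$ and $(g_2,h_2)=-(\cosh(p+q),\sinh(p+q))$, so $\tr B=\tr g+\Re\tr(hS_0)=-2\eta$. A real rotation therefore brings $\hat B^{-1}$ to the form
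\[
\begin{pmatrix}0&1/\rho\\ 1/\rho&2\eta/\rho^2\end{pmatrix}.
\]

We use the standard block decomposition of a Wishart matrix \cite{Muirhead}. For $\Omega'\sim{\cal W}_{2n}(\nu')$ split into $n\times n$ blocks,
\begin{equation}\label{block}
(\Omega'^{-1})_{22}=\Omega_2^{-1},\qquad(\Omega'^{-1})_{12}=-\Omega_1^{-1/2}Z\,\Omega_2^{-1},
\end{equation}
where $\Omega_1\sim{\cal W}_n(\nu')$, $\Omega_2\sim{\cal W}_n(\nu'-n)$ and the standard Gaussian matrix $Z$ are independent. In the present case $n=1$, $\Omega_1\law\frac2\beta G_{3\beta/2+1}$, $\Omega_2\law\frac2\beta G_{\beta+1}$ and $\Re Z\law\xi/\sqrt\beta$. {\it Hence for two channels, $\beta=1,2$ and any couplings,}
\begin{equation}\label{two}
t\law\frac{\beta}{\rho\,G_{\beta+1}}\left(\frac{\eta}{\rho}+\frac{\xi}{\sqrt{2G_{3\beta/2+1}}}\right),
\end{equation}
where $(\rho,\eta)$, $\xi$ and the two gamma variables are independent. The last ratio has a Student distribution, and so
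\begin{align}
P(t)={}&\frac{\Gamma\left(\frac{3\beta+3}{2}\right)}{4\pi^{5/2}\,\beta!\,\Gamma\left(\frac{3\beta}{2}+1\right)}\int_0^{2\pi}d\phi\int_{|n|<1}d^2n\,(1-|n|^2)^{\frac\beta2-1}\nonumber\\
&\times\int_0^\infty\frac{\rho\,x^{\beta+1}e^{-x}\,dx}{\left[1+\left(\rho xt/\beta-\eta/\rho\right)^2\right]^{(3\beta+3)/2}} .\label{twodens}
\end{align}

The mean value has a simple geometric form. Since $\av{1/G_{\beta+1}}=1/\beta$ and $\eta/\rho^2=\partial_\phi\arg(X+iY)$, it equals the mean winding number of the ellipse $\phi\mapsto X+iY$ about the origin. It vanishes if $pq=0$, and otherwise
\begin{equation}\label{mean}
\av t=\operatorname{sgn}(pq)\;{\rm Prob}\left(\frac{n_1^2}{\tanh^2p}+\frac{n_2^2}{\tanh^2q}<1\right).
\end{equation}
For $\beta=2$ this is $\tanh p\tanh q=(|g_2|-g_1)/(|g_2|+g_1)$.

At perfect coupling $\eta=0$, and $\rho^2=|n|^2$ has the Beta$(1,\beta/2)$ distribution. Comparing Mellin transforms shows that $G_{\beta+1}^2\law4G_{(\beta+1)/2}G_{\beta/2+1}$ and $|n|^2G_{\beta/2+1}\law G_1$. {\it Thus for two perfect channels the RTD splits into independent factors,}
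\begin{equation}\label{product}
t\law\frac{\beta\,\xi}{\sqrt{8\,G_1\,G_{(\beta+1)/2}\,G_{3\beta/2+1}}}\,.
\end{equation}
Averaging the Mellin representation of the Gaussian density over the gamma variables gives $P(t)$ as a Meijer $G$-function:
\begin{equation}\label{meijer}
P(t)=\frac{2}{\beta\sqrt\pi}\int_{\Re s=1}\frac{ds}{2\pi i}\,
\frac{\Gamma(s)\Gamma\left(\frac32-s\right)\Gamma\left(\frac\beta2+1-s\right)\Gamma\left(\frac{3\beta+3}{2}-s\right)}{\Gamma\left(\frac{\beta+1}{2}\right)\Gamma\left(\frac{3\beta}{2}+1\right)}\left|\frac{2t}{\beta}\right|^{-2s}.
\end{equation}
The tail comes from the pole at $s=3/2$. For $\beta=2$ the pole is simple and $P(t)\sim1/(3|t|^3)$, in agreement with \cite{OF}. For $\beta=1$ it is double, and the cubic law acquires a logarithm: $P(t)\sim\ln|t|/(6|t|^3)$.

\medskip

We now set $\beta=2$ and prove (\ref{main}). By continuity we may assume that the $g_a$ are distinct. Write ${\cal V}(g)=\prod_{a<b}(g_a-g_b)$ and $m=M(M-1)/2$. For a partition $\mu_1\ge\dots\ge\mu_M\ge\mu_{M+1}=0$ put $l_j=\mu_j+M-j$, and let $s_\mu(x)=\det[x_a^{l_j}]/{\cal V}(x)$ be the Schur polynomial. The idea is to study the eigenvalues $x_1,\dots,x_M$ of $\hat B\Omega$. Their polynomial moments can be continued to couplings of either sign, although $t=\sum_a1/x_a$ then has no variance.

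The first step is to show that
\begin{equation}\label{schurB}
\av{s_\mu(B)}=\left[\prod_{j=0}^{M-1}2^jj!\right]\frac{\det\left[P_{l_j}(g_a)\right]_{a,j=1}^M}{{\cal V}(g)\prod_{i<j}(l_i+l_j+1)},
\end{equation}
where $P_l$ are the Legendre polynomials. Both sides are Laurent polynomials in the $\hg_a$. It is therefore enough to treat positive values $\hg_a=e^{-2\tau_a}$, for which $g=\cosh2\tau$ and $h=\sinh2\tau$. In the group $U(M,M)$ consider
\[
a_\tau=\begin{pmatrix}\cosh\tau&\sinh\tau\\ \sinh\tau&\cosh\tau\end{pmatrix},\qquad
U=\begin{pmatrix}U_1&0\\0&U_2\end{pmatrix},
\]
with $U_1,U_2$ independent Haar unitaries. The vectors $v_j=(e_j,e_j)/\sqrt2$ satisfy $a_\tau v_j=e^{\tau_j}v_j$. The Gram matrix of the vectors $a_\tau Uv_j$ is $U_2^\dagger BU_2$, with $B$ given by (\ref{B}) at $S_0=U_1U_2^\dagger$. This $S_0$ is Haar distributed and independent of $U_2$. Let $d_j$ be the $j$-th leading principal minor of the Gram matrix. The average of $\prod_jd_j^{\mu_j-\mu_{j+1}}$ over $U_2$ at fixed $B$ equals $s_\mu(B)/s_\mu(1)$, see \cite{FK}.

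On the other hand, let $a_\chi$ be the middle factor in the Iwasawa decomposition of $a_\tau U$. The unipotent factor fixes $v_1\wedge\dots\wedge v_j$, so $d_j=e^{2(\chi_1+\dots+\chi_j)}$. Consequently
\[
\frac{\av{s_\mu(B)}}{s_\mu(1)}=\int e^{2\sum_j\mu_j\chi_j(a_\tau U)}\,dU .
\]
This is Harish-Chandra's integral for a spherical function \cite{Helgason}. The half-sum of the positive restricted roots has components $2(M-j)+1$, so the spectral parameters are $i\Lambda_j=2l_j+1$. The Berezin--Karpelevich formula, proved in \cite{Hoogenboom}, states that this spherical function equals
\[
{\rm const}\times\frac{\det\left[P_{l_j}(\cosh2\tau_a)\right]}{{\cal V}(\cosh2\tau)\prod_{i<j}(l_i-l_j)(l_i+l_j+1)},
\]
with a constant depending only on $M$. Since $s_\mu(1)$ is proportional to ${\cal V}(l)$, we get (\ref{schurB}) up to a constant. That constant is fixed by $\mu=0$, because $P_j$ has leading coefficient $(2j)!/(2^jj!^2)$ and $\prod_{i=0}^{j-1}(i+j+1)=(2j)!/j!$.

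The second step is to recover the law of the $x_a$ from these moments. Take independent variables as follows: copies $G^{(a)}$ of $G_{M+1}$, angles $\theta_a$ uniform on $[0,\pi]$, and, for each {\it pair} of channels, $u_{ab}=u_{ba}$ uniform on $[0,1]$. Put
\[
\omega_a=G^{(a)}c_a(\theta_a),\qquad u_a=\prod_{b\ne a}u_{ab},\qquad y_a=u_a\omega_a .
\]
We claim that for every bounded measurable symmetric function $F$
\begin{equation}\label{joint}
\av{F(x)}={\cal C}_M\,\frac{\av{{\cal V}(y)F(y)}}{{\cal V}(g)},\qquad
{\cal C}_M=\prod_{j=0}^{M-1}\frac{2^j\,j!\,M!}{(M+j)!}.
\end{equation}
Indeed, Laplace's integral gives $\av{c_a^l}=P_l(g_a)$ for either sign of $g_a$. We also have $\av{G_{M+1}^l}=(M+l)!/M!$ and
\begin{equation}\label{u}
\Big\langle\prod_au_a^{l_a}\Big\rangle=\prod_{a<b}\frac{1}{l_a+l_b+1},\qquad\Re\, l_a\ge0 .
\end{equation}
The last expression is symmetric in the exponents. Expanding the determinant ${\cal V}(y)s_\mu(y)=\det[y_a^{l_j}]$ therefore yields
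\[
\av{{\cal V}(y)s_\mu(y)}=\frac{\det\left[P_{l_j}(g_a)\right]}{\prod_{i<j}(l_i+l_j+1)}\prod_{j=1}^M\frac{(M+l_j)!}{M!}.
\]
For $\Omega\sim{\cal W}_M(2M)$ the standard Wishart average \cite{FK} is
\begin{equation}\label{wishart}
\av{s_\mu(\hat B\Omega)}_\Omega=s_\mu(B)\prod_{j=1}^M\frac{(M+l_j)!}{(2M-j)!},
\end{equation}
a polynomial identity in $\hat B$. A factorization of this kind was used in \cite{Araujo}. Together with (\ref{schurB}) it proves (\ref{joint}) for $F=s_\mu$, and hence for all symmetric polynomials. After symmetrization, each side of (\ref{joint}) is a finite signed measure on $\mathbb{R}^M$. Both have an exponential moment, since $|x_a|\le{\rm const}\cdot\tr\Omega$ and $|y_a|\le{\rm const}\cdot G^{(a)}$. Such measures are determined by their moments, which proves the claim.

The third step is to evaluate (\ref{joint}) for $F=\prod_ae^{ik/x_a}$. From $\int_0^\infty x^{2M-1}e^{-x-w/x}dx=2w^MK_{2M}(2\sqrt w)$ we get, for $\kappa>0$,
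\begin{equation}\label{f}
f_a(\kappa):=\av{\omega_a^{M-1}e^{i\kappa/\omega_a}}=\frac{2}{M!}(-i\kappa)^M\psi_a(\kappa).
\end{equation}
This function has the Mellin representation
\begin{gather*}
f_a(\kappa)=\int_{\Re s=1}\frac{ds}{2\pi i}\,\kappa^{-s}\tilde f_a(s),\\
\tilde f_a(s)=\epsilon_a^{M-1}e^{i\pi\epsilon_as/2}\,\frac{\Gamma(s)\Gamma(2M+s)}{M!}\av{|c_a|^{M-1+s}} .
\end{gather*}
To see this, insert $e^{-z/|\omega_a|}=\int\frac{ds}{2\pi i}\Gamma(s)(z/|\omega_a|)^{-s}$ for $\Re z>0$, average, and let $z\to-i\epsilon_a\kappa$. The factor $\Gamma(2M+s)$ makes the integrand decay exponentially in $|\Im s|$, uniformly for $|\arg z|\le\pi/2$. This justifies the limit and all the interchanges below.

Applying $(-i\partial_\kappa)^j$ to $f_a$ at $\kappa=k/u_a$ gives, for fixed $u_a$ and $0\le j\le M-1$,
\[
\av{y_a^{M-1-j}e^{ik/y_a}}_{\omega_a}=\left(\frac ik\right)^j\int\frac{ds}{2\pi i}\,(s)_j\,u_a^{M-1+s}\,k^{-s}\tilde f_a(s),
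\]
where $(s)_j=s(s+1)\cdots(s+j-1)$. We insert this in ${\cal V}(y)=\det[y_a^{M-1-j}]$, use $\det[(s_a)_j]=(-1)^m{\cal V}(s)$, and average over the $u_{ab}$ by (\ref{u}). The result is
\begin{equation}\label{MB}
\av{e^{ikt}}=\frac{{\cal C}_M}{(ik)^m\,{\cal V}(g)}\int\prod_a\frac{ds_a}{2\pi i}\,k^{-s_a}\tilde f_a(s_a)\prod_{a<b}\frac{s_a-s_b}{s_a+s_b+2M-1}.
\end{equation}
With $z_a=s_a+M-\frac12$, the last product is given by Schur's identity \cite{Schur}
\[
\prod_{a<b}\frac{z_a-z_b}{z_a+z_b}=\Pf\left[\frac{z_a-z_b}{z_a+z_b}\right],
\]
where for odd $M$ one adds the variable $z_{M+1}=0$. Each $s_a$ occurs in exactly one factor of every term of the Pfaffian, so we may integrate entry by entry, as in \cite{deBruijn}. A border entry becomes $f_a(k)$. The entry $(a,b)$ becomes
\[
k^{2M-1}\int_k^\infty\left(f_af_b'-f_a'f_b\right)\kappa^{1-2M}d\kappa=\left[\frac{2(-ik)^M}{M!}\right]^2{\cal A}_{ab}(k),
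\]
because on the pair of powers $\kappa^{-s_a},\kappa^{-s_b}$ the left-hand side equals $k^{-s_a-s_b}(s_a-s_b)/(s_a+s_b+2M-1)$. The integral in (\ref{MB}) is thus $[2(-ik)^M/M!]^M\Pf{\cal A}$. Collecting the constants gives (\ref{main}).

Three analytic checks are available for $M=2$. First, as $k\to0$ we have $\psi_a=-3g_a/k^2-i/k+O(1)$, so ${\cal A}_{12}\sim3i(g_1-g_2)/(2k^3)$ and (\ref{main}) tends to $1$. Second, for $M_1=M_2=1$ formula (\ref{joint}) gives
\[
\av t=\frac23\,\frac{\av{\omega_1/\omega_2-\omega_2/\omega_1}}{g_1-g_2}=\frac{|g_2|-g_1}{|g_2|+g_1},
\]
which is the value found in (\ref{mean}) without spherical functions. Third, for $M_2=0$ the derivation of (\ref{schurB}) and (\ref{wishart}) applies also to $t^2=s_{(0,-2)}(x)+s_{(-1,-1)}(x)$, with a limit taken at $l_1+l_2+1=0$. For $g_1=g_2=g$ it gives $\av{t^2}=1+(3g^2+1)/(3g+3)$, the known second moment of the Wigner time delay \cite{FS97}.

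\medskip

Finally, consider many perfectly coupled channels, again for $\beta=1,2$. {\it If $M\to\infty$ with $M_1/M\to\alpha\in(0,1)$, then in law}
\begin{equation}\label{limit}
\sqrt M\left(t-\frac{M_1-M_2}{M}\right)\;\longrightarrow\;2\,\xi\,\sqrt{\frac{\alpha(1-\alpha)}{\beta}\,\Xi_\beta}\,,
\end{equation}
where $\Xi_\beta$ is independent of $\xi$ and is built from a standard Brownian motion $w$:
\begin{equation}\label{Xi}
\Xi_\beta=\int_0^\infty\!\!\int_0^\infty\exp\left\{-s-\frac{2u}{\beta}+\frac{2}{\sqrt\beta}\left[w(s+u)-w(s)\right]\right\}du\,ds .
\end{equation}
The variable $\Xi_\beta$ is almost surely finite but has infinite mean. The RTD therefore does not become Gaussian when the resonances overlap strongly.

For the proof we may assume $d=M_1-M_2\ge0$, since exchanging the leads reverses the sign of $t$. Put $n=M_2$. At perfect coupling $B=\Pi+S_0^\dagger\Pi S_0-1$, where $\Pi$ projects on the first lead. Reducing the pair of projections to $2\times2$ blocks shows that $B$ has the eigenvalue $1$ with multiplicity $d$, and eigenvalues $\pm\sqrt{r_j}$, where $r_1,\dots,r_n$ are the eigenvalues of $R_2^\dagger R_2$. Their joint density is proportional to $\prod_{i<j}|r_i-r_j|^\beta\prod_j(1-r_j)^{\beta(d+1)/2-1}$, see \cite{Beenakker}.

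Split $\Theta=\Omega^{-1}$ into blocks of sizes $n,n,d$, and put $r=\diag(r_j)$. After a real rotation, (\ref{red}) reads
\[
t\law2\,\Re\tr\left(r^{-1/2}\Theta_{12}\right)+\tr\Theta_{33}.
\]
The upper left $2n\times2n$ corner of $\Theta$ is the inverse of a ${\cal W}_{2n}(\nu-d)$ matrix \cite{Muirhead}. By (\ref{block}) the first term is distributed exactly as
\begin{equation}\label{mix}
2\,\xi\sqrt{v/\beta},\qquad v=\tr\left(\Omega_1^{-1}r^{-1/2}\,\Omega_2^{-2}\,r^{-1/2}\right),
\end{equation}
with $\xi$, $r$, $\Omega_1\sim{\cal W}_n(\nu-d)$ and $\Omega_2\sim{\cal W}_n(\nu-d-n)$ independent. For $M_1=M_2$ this is the exact law of $t$, and it extends (\ref{product}) to any number of channels. The diagonal entries of the inverse Wishart matrix $\Theta$ have mean $1/M$, variances $O(M^{-3})$ and mutual covariances $O(M^{-4})$. So the second term has mean $d/M$ and variance $O(M^{-2})$, and only supplies the centring in (\ref{limit}).

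It remains to find the limit of $Mv$. The matrices $E^{(1)}=M\Omega_1^{-1}$ and $E^{(2)}=M^2\Omega_2^{-2}$ are invariant under conjugation. The averages $\av{n^{-1}\tr(E^{(\sigma)})^2}$ stay bounded, since both Wishart aspect ratios stay away from $1$. By invariance, each entry $E^{(\sigma)}_{ij}$ then differs from $\delta_{ij}\,n^{-1}\tr E^{(\sigma)}$ by a quantity of mean square $O(1/M)$. By the Marchenko--Pastur law the two normalized traces are asymptotic to $M/(M+n)$ and $(M+n)/M$, so their product tends to $1$.

Now write $M^3v=\sum_{ij}E^{(1)}_{ij}E^{(2)}_{ji}(r_ir_j)^{-1/2}$ and condition on $r$. The diagonal terms sum to $(1+o(1))\tr r^{-1}$ in probability. Conjugation by diagonal sign matrices shows that the off-diagonal terms are centred, and uncorrelated for different pairs $\{i,j\}$. Their sum therefore has mean square $O(M^{-2})(\tr r^{-1})^2$. Hence $M^3v/\tr r^{-1}\to1$ in probability.

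The $r_j$ are distributed as the eigenvalues of $(W_1+W_2)^{-1}W_1$, with independent $W_1\sim{\cal W}_n(n-1+2/\beta)$ and $W_2\sim{\cal W}_n(M_1)$, see \cite{Muirhead}. Thus $\tr r^{-1}\law n+\tr(W_1^{-1}W_2)$. Given $W_1$, the last trace has mean $M_1\tr W_1^{-1}$ and variance at most $2M_1(\tr W_1^{-1})^2$, so it may be replaced by its mean. Ram\'{\i}rez and Rider \cite{RR} proved that the inverse bidiagonal factor of $nW_1$ converges in law, in the Hilbert--Schmidt norm, to the operator on $L^2[0,1]$ with kernel
\[
x^{-1/\beta}\,y^{1/\beta-1/2}\exp\int_y^x\frac{dw(z)}{\sqrt{\beta z}},\qquad y<x .
\]
Taking squared norms and substituting $x=e^{-s}$, $y=e^{-s-u}$ gives $n^{-1}\tr W_1^{-1}\to\Xi_\beta$ in law. Therefore $Mv\to\alpha(1-\alpha)\Xi_\beta$, which with (\ref{mix}) proves (\ref{limit}).

\medskip

In conclusion, the distribution problem posed in \cite{F19} is solved by (\ref{main}) for broken time-reversal invariance, with no restriction on channel numbers or couplings. For preserved invariance it is solved by (\ref{twodens}) in the two-channel setting of that paper, and by (\ref{mix}) and (\ref{limit}) for perfect leads that are equal or wide. For $\beta=1$ with more than two non-ideal channels I have only the finite-dimensional representation (\ref{red}). A closed form in that case, and the distribution at finite uniform absorption, are left open.

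\begin{thebibliography}{99}
\bibitem{FS26} Y.~V. Fyodorov and D.~V. Savin, Random matrix theory for chaotic wave scattering and transport, arXiv:2606.10957.
\bibitem{VWZ} J.~J.~M. Verbaarschot, H.~A. Weidenm\"uller and M.~R. Zirnbauer, Phys. Rep. {\bf 129}, 367 (1985).
\bibitem{CPA} Y.~D. Chong, L. Ge, H. Cao and A.~D. Stone, Phys. Rev. Lett. {\bf 105}, 053901 (2010).
\bibitem{FST} Y.~V. Fyodorov, S. Suwunnarat and T. Kottos, J. Phys. A {\bf 50}, 30LT01 (2017).
\bibitem{F19} Y.~V. Fyodorov, Reflection Time Difference as a probe of S-matrix zeroes in chaotic resonance scattering, arXiv:1908.06920.
\bibitem{OF} M. Osman and Y.~V. Fyodorov, Phys. Rev. E {\bf 102}, 012202 (2020); arXiv:2004.14833.
\bibitem{SEA} N. Shaibe, J.~M. Erb and S.~M. Anlage, Superuniversal statistics of complex time-delays in non-Hermitian scattering systems, arXiv:2408.05343.
\bibitem{BFB} P.~W. Brouwer, K.~M. Frahm and C.~W.~J. Beenakker, Phys. Rev. Lett. {\bf 78}, 4737 (1997); Waves Random Media {\bf 9}, 91 (1999).
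\bibitem{SFS} D.~V. Savin, Y.~V. Fyodorov and H.-J. Sommers, Phys. Rev. E {\bf 63}, 035202 (2001).
\bibitem{GST} A. Grabsch, D.~V. Savin and C. Texier, J. Phys. A {\bf 51}, 404001 (2018); arXiv:1804.09580.
\bibitem{Novaes} M. Novaes, J. Math. Phys. {\bf 56}, 062110 (2015).
\bibitem{Araujo} I.~F. Araujo, Exact finite-channel Schur moments of the Wigner--Smith matrix with a tunnel barrier, arXiv:2610.04170.
\bibitem{Muirhead} R.~J. Muirhead, {\it Aspects of Multivariate Statistical Theory} (Wiley, 1982), Ch.~3; for the complex case see P.~J. Forrester, {\it Log-Gases and Random Matrices} (Princeton, 2010), Ch.~3.
\bibitem{FK} J. Faraut and A. Kor\'anyi, {\it Analysis on Symmetric Cones} (Oxford, 1994), Ch.~XI.
\bibitem{Helgason} S. Helgason, {\it Groups and Geometric Analysis} (Academic Press, 1984), Ch.~IV.
\bibitem{Hoogenboom} B. Hoogenboom, Ark. Mat. {\bf 20}, 69 (1982).
\bibitem{Schur} I. Schur, J. Reine Angew. Math. {\bf 139}, 155 (1911).
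\bibitem{deBruijn} N.~G. de Bruijn, J. Indian Math. Soc. {\bf 19}, 133 (1955).
\bibitem{FS97} Y.~V. Fyodorov and H.-J. Sommers, J. Math. Phys. {\bf 38}, 1918 (1997).
\bibitem{Beenakker} C.~W.~J. Beenakker, Rev. Mod. Phys. {\bf 69}, 731 (1997).
\bibitem{RR} J.~A. Ram\'{\i}rez and B. Rider, Commun. Math. Phys. {\bf 288}, 887 (2009), Sec.~2, with $a=2/\beta-1$.
\end{thebibliography}

\end{document}
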